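# Entropy forces Poisson statistics: a law of small numbers without mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poisson limit theorems for rare events in stationary random fields are usually proved under strong mixing assumptions. We show that, for typical large patterns, positive entropy alone forces Poisson statistics with a random intensity. Over any countable amenable group, the occurrences of a typical pattern are close in total variation to a Cox process at a density-one set of scales. Over $\mathbb Z^d$, the intensity is asymptotically constant in space at such scales. For cubic patterns, the Cox approximation holds at all large scales and almost every point, and we determine exactly which limit processes occur. Consequences include a pointwise form of the Downarowicz–Lacroix law of series and the Poisson law for typical patterns in the Ising model at every temperature.

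## 1. Introduction

### Setting

Let $G$ be a countably infinite amenable group and $\mathcal A$ a finite alphabet. For $x\in\mathcal A^G$ put $(\theta_gx)_u=x_{gu}$. Finite sets $F_n$ are *Følner* if $|F_ng\triangle F_n|=o(|F_n|)$ for every $g$. Let $X$ be a stationary process with law $\mu$ and entropy $h=\lim H(X_{F_n})/|F_n|$.

**Standing assumption.** The measure $\mu$ is ergodic, $h>0$, and the action is free: $\mu(\theta_gx=x)=0$ for $g\ne e$.

For $G=\mathbb Z^d$, freeness follows from the other two conditions. Indeed, $\{\theta_gx=x\}$ is invariant, and if it has full measure then $h=0$.

The *occurrence process* of an event $C$ is $N^C_g=\mathbf 1\{\theta_gX\in C\}$. We write $N^C(W)=\sum_{g\in W}N^C_g$.

For a nonnegative random field $\lambda$, the *Cox process* $\Pi^\lambda$ has conditionally independent $\mathrm{Poisson}(\lambda_g)$ entries. Define
$$
\operatorname{cox}_T(C)=\inf_\lambda\ \sup_{|W|\le T/\mu(C)} d_{\rm TV}\big(N^C|_W,\ \Pi^\lambda|_W\big),
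$$
where $\lambda$ ranges over stationary fields with $\mathbb E\lambda_e=\mu(C)$. On $\mathbb Z^d$, define $\operatorname{cox}^\square_T$ in the same way using only cubes $W$.

On $\mathbb Z^d$ we also use the rescaled point process
$$
\widetilde N^C=\sum_gN^C_g\,\delta_{\mu(C)^{1/d}g}.
$$
Convergence in law of point processes is metrized by
$$
\rho(N,N')=\sum_i2^{-i}\big|\mathbb Ee^{-N(f_i)}-\mathbb Ee^{-N'(f_i)}\big|,
$$
for a suitable countable family of nonnegative, compactly supported Lipschitz functions $f_i$. Let $\mathrm{MP}$ be the compact class of *mixed Poisson processes*: homogeneous Poisson processes on $\mathbb R^d$ with a random rate $\Theta$ satisfying $\mathbb E\Theta\le1$.

### Previous results

Ye, Orbanz and Austern [YOA] prove compound Poisson approximation over amenable groups, assuming summable mixing coefficients of $\phi$-mixing type. Abadi and Saussol [AS] prove an exponential hitting-time law for all $\alpha$-mixing sequences. For patterns in Gibbs fields, exponential or Poisson laws are known at high temperature [ACRV] and for the Ising model at sufficiently low temperature [CR].

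Without mixing, the events must be restricted, since arbitrary small sets can have essentially arbitrary hitting laws [KL]. For typical patterns, entropy determines the exponential order of return times ([OW]; see [Ho] for some amenable groups).

The strongest general distributional result we know is the *law of series* of Downarowicz and Lacroix [DL]. For $G=\mathbb Z$ and $h>0$, the normalized hitting time of a long word has distribution function at most $1-e^{-t}+o(1)$, in probability over the word. They also show that, for generic partitions, this distribution function tends to $0$ along a set of lengths of upper density one. So the standard Poisson law is false in general.

### Results

A *Følner enumeration* is a sequence of distinct elements $g_1,g_2,\dots$ whose initial segments $F_n$ are Følner. Examples are $0,1,2,\dots$ in $\mathbb Z$ and the spiral in $\mathbb Z^2$. Every $G$ has one. Take a Følner sequence $(E_k)$ and list pairwise disjoint left translates of $E_1$, then of $E_2$, and so on, using $k|E_{k+1}|$ translates of $E_k$.

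Let $B_n(x)=\{y:y_{F_n}=x_{F_n}\}$. Let $B^s(x)$ be the first of these cylinders with measure at most $e^{-s}$. Thus we read $x$ until the pattern seen has probability at most $e^{-s}$.

**Theorem A (all amenable groups).** For every Følner enumeration and every $T$,
$$
\lim_{S\to\infty}\frac1S\int_0^S\!\!\int\operatorname{cox}_T\big(B^s(x)\big)\,d\mu(x)\,ds=0 .
$$

**Theorem B (homogeneous intensity).** For every Følner enumeration in $\mathbb Z^d$,
$$
\lim_{S\to\infty}\frac1S\int_0^S\!\!\int\rho\big(\widetilde N^{B^s(x)},\mathrm{MP}\big)\,d\mu(x)\,ds=0 .
$$

On $\mathbb Z^d$, let $C_n(x)$ be the cylinder of $x$ over $\{0,\dots,n-1\}^d$.

**Theorem C (all scales, almost every point).** For $\mu$-a.e. $x$ and every $T$, we have $\operatorname{cox}^\square_T(C_n(x))\to0$. Every subsequential limit of $\widetilde N^{C_n(x)}$ is a Cox process directed by a stationary random measure of intensity at most $1$.

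**Theorem D (sharpness).**

1. For each $d$ there is a single ergodic positive-entropy process on $\mathbb Z^d$ with the following property. For every stationary random measure $\Lambda$ of intensity at most $1$, there are $n_i\to\infty$ such that $\widetilde N^{C_{n_i}(x)}\Rightarrow\mathrm{Cox}(\Lambda)$ for a.e. $x$.
2. There are an abelian group, a process satisfying the standing assumption, a Følner enumeration, and $s_i\to\infty$ such that $\operatorname{cox}_1(B^{s_i}(x))\ge1-1/e$ for a.e. $x$.

Theorems C and D(1) classify the limit processes that are possible in positive entropy. Theorem D(2) shows that the average over scales in Theorem A cannot be removed.

**Corollary 1.** Let $G=\mathbb Z$, and let $\tau_C$ be the first hitting time of $C$. For a.e. $x$, writing $C_n=C_n(x)$:

1. $\limsup_n\mu\big(\mu(C_n)\tau_{C_n}\le t\big)\le1-e^{-t}$ for all $t\ge0$.
2. If these distribution functions converge, their limit has the form $1-\mathbb Ee^{-\Theta t}$ with $\Theta\ge0$ and $\mathbb E\Theta\le1$.

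Part 1 is the almost-everywhere law of series, left open by [DL].

**Corollary 2 (pair correlations suffice).** Let $G=\mathbb Z^d$. Suppose $\log\ell_n=o(n^d)$ and, for a.e. $x$,
$$
\limsup_n\ \sup_{|v|>\ell_n}\frac{\mu(C_n\cap\theta_v^{-1}C_n)}{\mu(C_n)^2}\le1 .
$$
Then, for a.e. $x$, $\widetilde N^{C_n(x)}$ converges to the Poisson process of rate $1$. This applies to the plus state of the nearest-neighbour ferromagnetic Ising model, in zero field, for every $d\ge2$ and every $0<\beta<\infty$, including $\beta_c$.

Here and below $|v|$ is the sup norm. Our results concern typical patterns and give no rates, so they do not contain the quantitative bounds for prescribed events in [YOA, ACRV, CR].

### Method

Two ideas come from [DL]: viewing a pattern's occurrences as a thinning of those of a shorter pattern, and conditioning outside sparse gaps. For $d=1$, their Lemma 3 contains much of what is needed for Theorem C in probability. That independent thinnings have Cox limits is classical [Ka].

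The main new tool is Proposition 5. It bounds the total failure of independent thinning, summed over all scales, and needs no invariant order on the group.

## 2. Entropy preliminaries

We use Kieffer's random order [Ki]. Let $U=(U_g)$ be i.i.d. uniform on $[0,1]$ and independent of everything else. Write $u\prec g$ when $U_u<U_g$. For jointly stationary finite-valued processes $Y,Z$, put
$$
h(Y|Z)=H(Y_e\mid Y_{\prec e},Z,U).
$$
The chain rule in the order $\prec$ gives
$$
H(Y_W\mid Z)\ge|W|\,h(Y|Z)\qquad\text{for every finite }W. \tag{1}
$$
The same expansion and martingale convergence give $H(Y_{F_n}|Z_{F_n})/|F_n|\to h(Y|Z)$. Hence $h(Y|Z)$ is subadditive in $Y$, and $h(Y,Z)=h(Z)+h(Y|Z)$. We also use the Shannon–McMillan theorem in $L^1$ along Følner sequences [Ki].

Let $\iota_g$ be minus the logarithm of the conditional probability of the realized value of $X_g$, given $(X_{\prec g},U)$. Then $\mathbb E\iota_g=h$.

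We need a guessing bound. Let $(\mathcal H_i)$ be a filtration, $Z_i$ finite-valued and $\mathcal H_{i+1}$-measurable, and $\widehat Z_i$ a $\mathcal H_i$-measurable guess. Let $p_i$ be the conditional law of $Z_i$ given $\mathcal H_i$. Each factor $\mathbf 1\{Z_i=\widehat Z_i\}/p_i(Z_i)$ has conditional mean at most $1$. Markov's inequality therefore gives
$$
\mathbb P\Big(Z_i=\widehat Z_i\text{ for all }i\le m,\ \ \sum_{i\le m}-\log p_i(Z_i)\ge t\Big)\le e^{-t}. \tag{2}
$$

**Lemma 3.** Let $(E_n)$ be Følner, and let $D_n\subset G\setminus\{e\}$ satisfy $\log|D_n|=o(|E_n|)$. Then
$$
\mathbb P\big((\theta_vX)_{E_n}=X_{E_n}\text{ for some }v\in D_n\big)\to0 .
$$

*Proof.* Write $E=E_n$. Put $J_u=\min(\iota_u,1)$ and $c=\mathbb E[U_eJ_e]>0$, and fix $0<\varepsilon<c/8$.

Choose a finite $K\ni e$ and a $[0,1]$-valued function $J'_e$ of $(X_K,U_K)$ with $\mathbb E|J_e-J'_e|<\varepsilon$. Let $J'_u$ be its translates. By freeness, choose a finite $K'$ with
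$$
\mathbb P\big((\theta_kX)_{K'}=X_{K'}\text{ for some }k\in K\setminus\{e\}\big)<\varepsilon .
$$
Call $u\in E$ *bad* if $uK'\not\subset E$ or if $\theta_uX$ lies in this event.

By Markov's inequality and the mean ergodic theorem, the following hold together with probability at least $1-16\varepsilon/c-o(1)$:

- (a) $\sum_{u\in E}|J_u-J'_u|\le c|E|/8$;
- (b) $\sum_{u\in E}\mathbb E[U_uJ'_u\mid X]\ge3c|E|/4$;
- (c) at most $c|E|/8$ sites are bad.

Fix $v\ne e$. Condition on an $X$ satisfying (b), (c) and $(\theta_vX)_E=X_E$. If $vu=uk$ with $k\in K$ and $uK'\subset E$, then $k\ne e$ and $X_{ukk'}=X_{uk'}$ for all $k'\in K'$. So $vu\notin uK$ whenever $u$ is not bad. Therefore
$$
\Sigma=\sum_{u\in E}\mathbf 1\{vu\prec u\}J'_u
$$
has conditional mean at least $5c|E|/8$.

The sum $\Sigma$ depends on at most $(|K|+1)|E|$ of the variables $U_g$, and each changes it by at most $|K|+1$. By McDiarmid's inequality, $\Sigma\ge c|E|/2$ except with probability $e^{-c'|E|}$, where $c'>0$ depends only on $c$ and $K$. Together with (a), this gives
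$$
\sum_{u\in E:\ vu\prec u}\iota_u\ge3c|E|/8 .
$$

Now apply (2) conditionally on $U$, guessing $X_u$ by $X_{vu}$ whenever $vu\prec u$. A union bound over $v$ shows that the probability in the lemma is at most
$$
16\varepsilon/c+o(1)+|D_n|\big(e^{-c'|E|}+e^{-3c|E|/8}\big).
$$
Let $n\to\infty$ and then $\varepsilon\to0$. ∎

## 3. The thinning inequality

All partitions are finite, and null atoms are discarded. Write $\alpha\le\beta$ if $\beta$ refines $\alpha$.

For $B\in\alpha$, the *label process* $L^{B,\beta}$ records at $g$ the $\beta$-atom of $\theta_gX$ if $\theta_gX\in B$, and a blank otherwise. Define
$$
\delta(B,\beta)=H_{\mu(\cdot|B)}(\beta)-\frac{h(L^{B,\beta}\mid N^B)}{\mu(B)},
$$
$$
\Delta(\alpha,\beta)=\sum_{B\in\alpha}\mu(B)\,\delta(B,\beta)=H(\beta|\alpha)-\sum_{B\in\alpha}h(L^{B,\beta}\mid N^B).
$$

**Lemma 4.** We have $\delta(B,\beta)\ge0$. If $C\in\beta$, $C\subset B$, $p=\mu(C|B)$ and $|W|\le T/\mu(C)$, then
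$$
d_{\rm TV}\big(N^C|_W,\ \Pi^{pN^B}|_W\big)\le\sqrt{T\delta(B,\beta)/p}+Tp .
$$

*Proof.* Given $N^B$, compare the true labels in $W$ with independent labels of law $\mu(\cdot|B)$ placed at the occurrences of $B$. The expected Kullback–Leibler divergence equals
$$
|W|\mu(B)H_{\mu(\cdot|B)}(\beta)-H(L^{B,\beta}_W\mid N^B).
$$
By (1), this is at most $|W|\mu(B)\delta(B,\beta)$. In particular $\delta(B,\beta)\ge0$.

By Pinsker's inequality, $N^C|_W$ is within $\sqrt{T\delta(B,\beta)/p}$ of an independent $p$-thinning of $N^B|_W$. Replacing each Bernoulli$(p)$ variable by a Poisson$(p)$ variable costs at most $p^2\,\mathbb EN^B(W)\le Tp$. ∎

**Proposition 5.** Let $F\subset G$ be finite. Let $\beta_0\le\dots\le\beta_m$, where $\beta_m$ is the partition generated by $X_F$. Let $M$ be the number of distinct $\beta_0$-atoms containing the points $\theta_{f^{-1}}X$, $f\in F$. Then
$$
\sum_{j=1}^m\Delta(\beta_{j-1},\beta_j)\le H(X_F)-h|F|+1+\mathbb E\big[\iota_e(|F|-M)\big].
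$$

*Proof.* For $A\in\beta_0$, write $Y^{A,j}=L^{A,\beta_j}$. We estimate $\sum_Ah(Y^{A,m})$ in two ways.

*Upper bound.* The process $Y^{A,0}$ is binary, so
$$
h(Y^{A,0})\le\mu(A)\big(1-\log\mu(A)\big).
$$
Next, $Y^{A,j-1}$ determines $N^B$ for every atom $B\subset A$ of $\beta_{j-1}$, and the corresponding processes $L^{B,\beta_j}$ together determine $Y^{A,j}$. Hence
$$
h(Y^{A,j})-h(Y^{A,j-1})=h(Y^{A,j}\mid Y^{A,j-1})\le\sum_{B\in\beta_{j-1},\,B\subset A}h(L^{B,\beta_j}\mid N^B).
$$
Summing over $A$ and $j$ gives
$$
\sum_Ah(Y^{A,m})\le H(X_F)+1-\sum_j\Delta(\beta_{j-1},\beta_j).
$$

*Lower bound.* Let $Y=Y^{A,m}$. Since $Y$ is a factor of $X$,
$$
h(Y)=h(X)-h(X|Y)=I(X_e;Y\mid X_{\prec e},U).
$$
This is the expected divergence of the law of $X_e$ given $(Y,X_{\prec e},U)$ from its law given $(X_{\prec e},U)$.

Let $\mathcal E_A$ be the event that $\theta_{f^{-1}}X\in A$ for some $f\in F$. It is $Y$-measurable. On it, the label $Y_{f^{-1}}$ reveals $(\theta_{f^{-1}}X)_f=X_e$, so the divergence equals $\iota_e$. Off it, the divergence is nonnegative. Thus $h(Y)\ge\mathbb E[\iota_e\mathbf 1_{\mathcal E_A}]$.

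Since $\sum_A\mathbf 1_{\mathcal E_A}=M$,
$$
\sum_Ah(Y^{A,m})\ge\mathbb E[\iota_eM]=h|F|-\mathbb E\big[\iota_e(|F|-M)\big].
$$
Comparing the two bounds proves the proposition. ∎

## 4. Proof of Theorem A

Put $I_n(x)=-\log\mu(B_n(x))$ and $\tau_s=\min\{n\ge1:I_n\ge s\}$, so that $B^s=B_{\tau_s}$. For large $S$, set
$$
n_1=\lceil2S/h\rceil,\qquad n_0=\lceil\sqrt{n_1}\,\rceil,\qquad s_0=n_0\log|\mathcal A|=o(S).
$$
Let $\sigma_s=\min(\max(\tau_s,n_0),n_1)$. Let $\alpha_s$ be the partition into the cylinders $B_{\sigma_s(x)}(x)$, and put $O_s=I_{\sigma_s}-s$. The partitions $\alpha_s$ increase from the one generated by $X_{F_{n_0}}$ to the one generated by $X_{F_{n_1}}$.

**Total defect.** Apply Proposition 5 with $F=F_{n_1}$ and $\beta_0=\alpha_0$. Lemma 3, with $E=F_{n_0}$ and $D=FF^{-1}\setminus\{e\}$, gives $\mathbb E(|F|-M)=o(|F|)$. Since $\iota_e$ is a fixed integrable variable, the right side of Proposition 5 is $o(S)$, uniformly over the intermediate partitions.

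Use the chains $\alpha_0\le\alpha_u\le\alpha_{u+r}\le\alpha_{u+2r}\le\cdots$ and integrate over $u\in[0,r)$. For every fixed $r>0$ we obtain
$$
\int_0^\infty\Delta(\alpha_s,\alpha_{s+r})\,ds=o(S). \tag{3}
$$

**Overshoot.** There is $b=b(h,|\mathcal A|)$ such that
$$
\int_{s_0}^{2S}\mathbb Ee^{O_s/2}\,ds\le bS. \tag{4}
$$
To see this, use $\sum_{i\le k}\sqrt{p_i}\le\sqrt k$ for probability vectors, and split into three cases.

- The case $O_s\le0$ contributes at most $2S$.
- The case $\sigma_s=n_0$ contributes at most $2e^{-s_0/2}\,\mathbb Ee^{I_{n_0}/2}\le2$.
- Otherwise $I_{n-1}<s\le I_n$ for some $n\le n_1$. Each $n$ contributes at most $2\,\mathbb Ee^{(I_n-I_{n-1})/2}\le2\sqrt{|\mathcal A|}$.

**Conclusion.** Fix $r$. Choose $s$ uniformly in $[0,S]$ and, independently, $x\sim\mu$. Call $(s,x)$ *good* if
$$
s\ge s_0+r,\qquad\sigma_s=\tau_s,\qquad O_s\le r/2,\qquad O_{s-r}\le r/2 .
$$
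We have $\mathbb EI_{n_0}=o(S)$, and $\mathbb P(I_{n_1}<S)\to0$ by Shannon–McMillan. With (4), this shows that $(s,x)$ is good with probability at least $1-2be^{-r/4}-o(1)$.

For good $(s,x)$, let $C=B^s(x)\in\alpha_s$, and let $B\in\alpha_{s-r}$ contain $x$. Both overshoots are nonnegative, so $p=\mu(C|B)$ lies in $[e^{-3r/2},e^{-r/2}]$. Lemma 4 gives
$$
\sup_{|W|\le T/\mu(C)}d_{\rm TV}\big(N^C|_W,\Pi^{pN^B}|_W\big)\le\sqrt{Te^{3r/2}\,\delta(B,\alpha_s)}+Te^{-r/2}. \tag{5}
$$
By (3), the average of the first term tends to $0$. The upper limit in Theorem A is therefore at most $2be^{-r/4}+Te^{-r/2}$. Let $r\to\infty$. ∎

## 5. Proof of Theorem B

We keep the notation of Section 4. For a cube $Q$ of side $2^k$, let $\widehat\mu_Q(E)=N^E(Q)/|Q|$, and let $\widehat H_Q$ denote entropy under $\widehat\mu_Q$. Put
$$
D(\alpha,k)=H(\alpha)-\mathbb E\widehat H_Q(\alpha)\in[0,H(\alpha)].
$$

**Lemma 6.** If $\alpha\le\beta$, then
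$$
D(\beta,k)-D(\alpha,k)\le\Delta(\alpha,\beta)+2\sum_{C\in\beta}\mu(C)\big(\mu(C)|Q|\big)^{-1/2}.
$$

*Proof.* Given $N^B$, describe the labels in $Q$ first by their counts and then by their arrangement. By (1) and the entropy bound for multinomial coefficients,
$$
|Q|\sum_{B\in\alpha}h(L^{B,\beta}|N^B)\le\sum_{C\in\beta}H\big(N^C(Q)\big)+|Q|\,\mathbb E\widehat H_Q(\beta|\alpha).
$$
A nonnegative integer variable with mean $t$ has entropy at most $\log(1+t)+t\log(1+1/t)\le2\sqrt t$. Divide by $|Q|$ and use
$$
D(\beta,k)-D(\alpha,k)=H(\beta|\alpha)-\mathbb E\widehat H_Q(\beta|\alpha).\qquad∎
$$

Fix an integer $j\ge1$ and $r>0$. Put
$$
k(s)=\lfloor s/(d\log2)\rfloor,\qquad q=2jd\log2,\qquad T=2^{jd}.
$$
Let $Q$ have side $2^{k(s)+j}$, so that $e^s\le|Q|\le Te^s$. Divide it into $m=2^{2jd}$ cubes $Q_i$ of side $2^{k(s)-j}$. The spatial inhomogeneity at scale $s$ is
$$
J(s)=D(\alpha_{s-r},k(s)-j)-D(\alpha_{s-r},k(s)+j)
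=\frac1m\sum_i\mathbb E\,\mathrm{KL}\big(\widehat\mu_{Q_i}\,\|\,\widehat\mu_Q\big),
$$
where the divergences are computed on $\alpha_{s-r}$.

**The inhomogeneity telescopes.** Let $\Phi(s)=D(\alpha_{s-r},k(s)-j)$. Since $k(s+q)=k(s)+2j$, Lemma 6 gives
$$
J(s)\le\Phi(s)-\Phi(s+q)+\Delta(\alpha_{s-r},\alpha_{s-r+q})+2e^{(q-r)/2}\,\mathbb Ee^{O_{s-r+q}/2}.
$$
Integrate over $[s_0+r,S]$. By (4) and Jensen's inequality, the $\Phi$ terms contribute at most
$$
\int_{s_0}^{s_0+q}H(\alpha_s)\,ds=\int_{s_0}^{s_0+q}(s+\mathbb EO_s)\,ds\le q(s_0+q)+2q\log(bS/q)=o(S).
$$
Using (3) and (4) for the other terms, we obtain
$$
\limsup_{S\to\infty}\frac1S\int_{s_0+r}^SJ(s)\,ds\le2be^{(q-r)/2}. \tag{6}
$$

**Flattening the intensity.** Let $e_j(s,x)$ be the total variation distance from $(N^{B^s(x)}(Q_i))_{i\le m}$ to the class of conditionally i.i.d. Poisson vectors with the same mean.

For good $(s,x)$, inequality (5) compares these counts with conditionally independent Poisson variables of means $pN^B(Q_i)$. Replacing every mean by $pN^B(Q)/m$ costs at most
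$$
p\sum_i\mathbb E\Big|N^B(Q_i)-\frac{N^B(Q)}m\Big|
\le\frac T{\mu(B)}\cdot\frac1m\sum_i\mathbb E\big|\widehat\mu_{Q_i}(B)-\widehat\mu_Q(B)\big|.
$$
By Pinsker's inequality, the integral of the right side over $x$ is at most $T\sqrt{2J(s)}$. Use (5) and (6), letting $S\to\infty$ and then $r\to\infty$. It follows that $e_j(s,x)\to0$ in probability for every $j$.

**Passing to point processes.** By (4), the number $a=e^s\mu(B^s(x))\le1$ is bounded away from zero in probability. By stationarity, centre $Q$ at the origin. Move each occurrence in $Q$ to an independent uniform point of the real cube corresponding to its $Q_i$.

After rescaling, points move by at most $2^{-j}$, and $Q$ has side at least $2^{j-1}a^{1/d}$. On this cube, the moved process is within $e_j$ in total variation of a member of $\mathrm{MP}$. The test functions defining $\rho$ are Lipschitz and compactly supported, and the mean measures are locally uniformly bounded. Letting $S\to\infty$ and then $j\to\infty$ proves the theorem. ∎

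## 6. Proof of Theorem C

By reflection, we may take $C_n(x)$ to be the cylinder over $(-n,0]^d$. Let $<$ be the lexicographic order on $\mathbb Z^d$. Recall that the entropy of a stationary field is the conditional entropy of one symbol given its lexicographic past.

For an integer $w\ge0$, put $K=(-w,0]^d$ and $E_n=(-n,0]^d\setminus K$.

We use the following fact from [BD]:

**(M)** If $f_n\to f$ almost surely and boundedly, and $\mathcal F_n\uparrow\mathcal F$, then $\mathbb E[f_n|\mathcal F_n]\to\mathbb E[f|\mathcal F]$ almost surely.

The next lemma is a form of the Ornstein–Weiss lower bound [OW].

**Lemma 7.** Suppose $\log\ell_n=o(n^d)$. Let $R_n$ be the event that $(\theta_vX)_{E_n}=X_{E_n}$ for some $0<|v|\le\ell_n$. Then $\mathbb P(R_n\mid X_{E_n})\to0$ almost surely.

*Proof.* Define $R_n^-$ in the same way, but with $v<0$ and $|v|\le2\ell_n$. Let $\iota'_g$ be the information of $X_g$ given $X_{<g}$. By (2),
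$$
\mathbb P\Big(R_n^-,\ \sum_{g\in E_n}\iota'_g\ge hn^d/2\Big)\le(4\ell_n+1)^de^{-hn^d/2},
$$
which is summable. The pointwise ergodic theorem and Borel–Cantelli give $\mathbf 1_{R_n^-}\to0$ almost surely. By (M), $\mathbb P(R_n^-|X_{E_n})\to0$ almost surely.

Fix a cylinder $B$ over $E_n$. Call an occurrence of $B$ *late* if there is an earlier one within distance $2\ell_n$. If a non-late occurrence has other occurrences within distance $\ell_n$, map it to the least of them, which is late. This map commutes with translations. It is injective, because two non-late occurrences are more than $2\ell_n$ apart. Hence $\mu(B\cap R_n)\le2\mu(B\cap R_n^-)$. ∎

Now fix $w\ge1$. Let $Z_z=(\theta_{wz}X)_K$ be the block process. Write $[M]=[-M,M]^d\cap\mathbb Z^d$ and $[M]^-=\{z\in[M]:z<0\}$. Let $\pi_n$ and $\pi$ be the conditional laws of $Z_0$ given $Z_{[n]^-}$ and given $Z_{<0}$, respectively. Then $\pi_n\to\pi$ almost surely.

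### Step 1. A large corner is unpredictable

We claim that
$$
\mathbb E\,\pi(Z_0)\to0\qquad\text{as }w\to\infty. \tag{7}
$$
Let $\mu_K$ be the law of $Z_0$. Put $\xi=-w^{-d}\log\pi(Z_0)$ and $\zeta=-w^{-d}\log\mu_K(Z_0)$. Then $\mathbb E\xi=h$, and $\zeta\to h$ in $L^1$.

Also $\mathbb E[\mu_K(Z_0)/\pi(Z_0)]\le1$, so $\mathbb E(\xi-\zeta)^+\le w^{-d}$. Since $\mathbb E(\xi-\zeta)\to0$, it follows that $\xi\to h>0$ in $L^1$. This gives (7).

### Step 2. Data outside sparse holes give summably little information

Fix $a\in(0,1)$ and integers $L\le M\le M'$ with $L\mid M'$. Divide the block lattice into cells of side $L$ by a uniformly shifted grid. Let $\eta$ be the union of cells chosen independently with probability $a$, independently of $X$. Put
$$
V=[M]^-\cup([M]\setminus\eta),\qquad h_L=L^{-d}H(Z_{[0,L)^d}).
$$
With entropies computed for fixed $\eta$, we claim that
$$
a\,\mathbb E\big[H(Z_0|Z_{[L]^-})-H(Z_0|Z_V)\ \big|\ 0\in\eta\big]\le h_L-h_{M'}+\varepsilon, \tag{8}
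$$
where $\varepsilon=2d(M/M')w^d\log|\mathcal A|$.

To prove this, take the unshifted grid in $[0,M')^d$. First reveal the cells outside $\eta$. Then reveal the sites of $\eta$ in lexicographic order. Seen from a uniformly chosen site, the grid is uniformly shifted. The chain rule therefore gives
$$
h_{M'}\le(1-a)h_L+a\,\mathbb E\big[H(Z_0|Z_V)\mid0\in\eta\big]+\varepsilon,
$$
where $\varepsilon$ accounts for sites within distance $M$ of the boundary. The chain rule in one cell gives $H(Z_0|Z_{[L]^-})\le h_L$. Together these prove (8).

Set $L_0=64$ and $L_{k+1}=2^{\sqrt{L_k}}$. Apply (8) with $(L,M,M')=(L_k,L_{k+2},L_{k+3})$. Let $\eta_k$ and $V_k$ be the corresponding sets, conditioned on $0\in\eta_k$. Let $\varpi_k$ be the conditional law of $Z_0$ given $(\eta_k,Z_{V_k})$.

The sequence $h_{L_k}$ is nonincreasing, so the right sides of (8) are summable in $k$. By Pinsker's inequality,
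$$
\sum_k\mathbb E\,d_{\rm TV}(\varpi_k,\pi_{L_k})^2<\infty .
$$
Thus $\varpi_k\to\pi$ almost surely.

Define $k=k(n)$ by $L_{k-1}\le3n<L_k$. By (M),
$$
\mathbb E\big[d_{\rm TV}(\varpi_{k(n)},\pi_n)\mid X_{E_n}\big]\to0\quad\text{almost surely}. \tag{9}
$$
Note that $\log L_{k(n)}=O(\sqrt n)$, whereas $\log L_{k(n)+2}$ grows faster than every power of $n$.

### Step 3. Resampling the corners

Fix a typical $x$. Let $C=C_n(x)$, and let $B$ be the cylinder of $x$ over $E_n$. Let $W$ be a cube with $|W|\le T/\mu(C)$.

By martingale convergence, $\mu(C|B)$ has a positive limit. So $|W|\mu(B)\le t$ for some $t=t(x,w,T)$ and all large $n$.

Let $\Gamma$ be the union of the blocks indexed by $[n]$, a cube of side $w(2n+1)$. By Borel–Cantelli, eventually $\mu(C)\ge|\mathcal A|^{-2n^d}$. Hence $W-W+\Gamma$ is eventually covered by the blocks indexed by $[L_{k+2}]$.

Let $\mathcal O$ be the set of occurrences of $B$ in $W$. Each $g\in\mathcal O$ has the label $c_g=(\theta_gX)_K$. Using independent auxiliary uniform variables $\omega_g$, draw new labels $c'_g$ from the laws $\pi_n$ evaluated at $\theta_gX$.

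**Claim.** The total variation distance between $(\mathcal O,(c_g))$ and $(\mathcal O,(c'_g))$ tends to $0$, uniformly in $W$.

Let $\phi$ be a $[0,1]$-valued test function and $m$ a positive integer. At a cost of $t/m$, we may assume that $\phi$ vanishes on configurations with more than $m$ points.

Replace the labels one site of $W$ at a time. Consider one replacement, and translate its site to $0$. Nothing changes unless $X\in B$. Let $\Xi$ be the current labelled configuration away from $0$.

Regard $\eta_k$ as a union of cubes of side $wL_k$ in the original lattice. Obtain $\Xi'$ from $\Xi$ by deleting every point $g$ for which $g+\Gamma$ meets $\eta_k$.

Both $\Xi'$ and the event $\{X\in B\}$ are determined by $(\eta_k,Z_{V_k},(\omega_g)_{g\ne0})$. Given these data, $c_0$ has law $\varpi_k$ and $c'_0$ has law $\pi_n$. Therefore
$$
\big|\mathbb E\,\mathbf 1_B\big(\phi(\Xi',c_0)-\phi(\Xi',c'_0)\big)\big|\le\mathbb E\,\mathbf 1_B\,d_{\rm TV}(\varpi_k,\pi_n).
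$$

Next, $\phi(\Xi,\cdot)=\phi(\Xi',\cdot)$ unless one of the first $m$ points of $\Xi$ is deleted. Indeed, if none of them is deleted, then either $\Xi=\Xi'$ or both values of $\phi$ vanish.

Take $\ell_n=3wL_k$ in Lemma 7. Off $R_n$, for each point $g$ of $\Xi$, the cube $g+\Gamma$ avoids the cell at the origin and meets at most $2^d$ cells. Since $\eta_k$ is independent of $X$, such a point is deleted with conditional probability at most $2^da$.

Summing over the $|W|$ replacements bounds the distance in the claim by
$$
\frac tm+t\Big(\mathbb E\big[d_{\rm TV}(\varpi_k,\pi_n)\mid B\big]+2\,\mathbb P(R_n\mid B)+2^{d+1}ma\Big).
$$
Let $n\to\infty$, using (9) and Lemma 7. Then let $a\to0$ along a sequence, and finally $m\to\infty$. This proves the claim.

### Step 4. Conclusion

The occurrences of $C$ in $W$ are the points $g\in\mathcal O$ with $c_g=x_K$. Given $X$, their resampled counterparts are independent Bernoulli variables with means
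$$
\lambda_g=\big(\mathbf 1_B\,\pi_n(x_K)\big)(\theta_gX).
$$
The field $\lambda$ is stationary with mean $\mu(C)$. Replacing the Bernoulli variables by Poisson variables costs at most
$$
|W|\,\mathbb E\lambda_0^2\le T\,\mathbb E[\pi_n(Z_0)\mid C].
$$
By (M), for a.e. $x$ and every $w$,
$$
\limsup_n\operatorname{cox}_T^\square(C_n(x))\le T\,\mathbb E\big[\pi(Z_0)\mid X_{(-\infty,0]^d}\big](x).
$$
The left side does not depend on $w$, and by (7) the mean of the right side tends to $0$. So the left side vanishes almost everywhere.

For the second assertion, let $T=T_n\to\infty$ slowly and rescale the approximating fields $\lambda$. The resulting random measures have means converging to Lebesgue measure, so they are tight. They are invariant in law under lattices whose mesh tends to zero. Every limit is therefore stationary, with intensity at most $1$ by Fatou's lemma. Convergence of the directing measures implies convergence of the Cox processes, by Laplace functionals. ∎

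## 7. Proofs of the corollaries

**Proof of Corollary 1.** Let $W=[1,t/\mu(C_n)]\cap\mathbb Z$. Theorem C and Jensen's inequality give
$$
\mathbb P\big(N^{C_n}(W)=0\big)=\mathbb Ee^{-\sum_{g\in W}\lambda_g}+o(1)\ge e^{-t}-o(1).
$$
This proves part 1.

By Theorem B and Fatou's lemma, $\liminf_n\rho(\widetilde N^{C_n(x)},\mathrm{MP})=0$ for a.e. $x$. Some subsequence therefore converges to a mixed Poisson process. Its hitting-time distribution function is $1-\mathbb Ee^{-\Theta t}$, which proves part 2. ∎

**Proof of Corollary 2.** Consider a subsequential limit $\mathrm{Cox}(\Lambda)$ and a real cube $Q$ of volume $t$. Let $Y_n$ count the occurrences whose rescaled position lies in $Q$ and which have no other occurrence within lattice distance $\ell_n$.

Lemma 7 with $w=0$ gives $\mathbb E[\widetilde N^{C_n}(Q)-Y_n]\to0$. The hypothesis gives $\limsup\mathbb E\,Y_n(Y_n-1)\le t^2$. Uniform integrability and Fatou's lemma now give $\mathbb E\Lambda(Q)=t$ and $\mathbb E\Lambda(Q)^2\le t^2$. Hence $\Lambda$ is Lebesgue measure.

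The Ising plus state is ergodic. It has positive entropy because its single-site conditional probabilities are bounded away from $0$ and $1$. For every $d\ge2$ and every $\beta$, it is known that
$$
0\le\operatorname{Cov}(X_0,X_v)\le c|v|^{-\gamma}\qquad(v\ne0)
$$
for some $c,\gamma>0$. See [ABF] for $\beta<\beta_c$, [DGR] for $\beta>\beta_c$ and $d\ge3$, [FSS, ADS] for $\beta=\beta_c$ and $d\ge3$, and [MW] for $d=2$.

Let $\partial$ be the outer boundary of the $n$-cube, and let $f=\mu(C_n\mid X_\partial)$. The Gibbs property gives
$$
m:=\|f\|_\infty\le e^{O(n^{d-1})}\mu(C_n).
$$
For $|v|>n+2$, the Markov property gives $\mu(C_n\cap\theta_v^{-1}C_n)=\mathbb E[f\cdot f\circ\theta_v]$.

The functions $m\sum_{u\in\partial}X_u\pm f$ are increasing. As in [Ne], the FKG inequality yields
$$
\operatorname{Cov}(f,f\circ\theta_v)\le m^2\sum_{u,u'\in\partial}\operatorname{Cov}(X_u,X_{u'+v}).
$$
This is $o(\mu(C_n)^2)$ uniformly over $|v|>\ell_n=\exp(n^{d-1/2})$, so the hypothesis holds. ∎

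## 8. Proof of Theorem D

### Every stationary Cox process occurs

For a stationary law $\nu$ on $\{0,1\}^{\mathbb Z^d}$, let $\mu$ be the product of $\nu$ with an i.i.d. field of fair bits. It has positive entropy, and it is ergodic when $\nu$ is. Put
$$
\mathcal D_n(\nu,\Lambda)=\int\rho\big(\widetilde N^{C_n(x)},\mathrm{Cox}(\Lambda)\big)\,d\mu(x).
$$
This is weakly continuous in $\nu$. We show that each open set
$$
\{\nu:\ \mathcal D_n(\nu,\Lambda)<1/k\text{ for some }n\ge k\} \tag{10}
$$
is dense.

This suffices. Ergodic measures form a dense $G_\delta$. Applying Baire's theorem to a countable dense family of laws of $\Lambda$ gives an ergodic $\nu$ with $\liminf_n\mathcal D_n(\nu,\Lambda)=0$ for every $\Lambda$. We then choose $n_i$ with $\sum_i\mathcal D_{n_i}(\nu,\Lambda)<\infty$.

*Approximating the intensity.* We may assume $\Lambda=\lambda(u)\,du$, with $\lambda$ stationary, continuous, strictly positive and of mean $1$. To approximate a general $\Lambda$ in this way, smooth it, multiply by $1-\varepsilon$, and add a positive random constant that is small in probability and supplies the missing mean.

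Take independent copies $\lambda_1,\dots,\lambda_m$ and put $\gamma_i=\lambda_i/\sum_j\lambda_j$. Then $\mathbb E\gamma_i=1/m$. By the law of large numbers and Scheffé's lemma, $m\gamma_1(u)\to\lambda_1(u)$ in $L^1$ as $m\to\infty$. So it suffices to treat $\Lambda=m\gamma_1(u)\,du$ with $m$ fixed.

*Periodic colours.* Let $\mathcal V$ be a nonempty convex open set of stationary laws. It contains the orbit measure of a configuration $y$ with some period $p$ in every coordinate.

Take a large multiple $p'$ of $p$. For $1\le i\le m$, obtain $y_i$ by flipping $y$ on $\{0,e_1,\dots,(i-1)e_1\}+p'\mathbb Z^d$. The orbit measures of the $y_i$ lie in $\mathcal V$.

These orbits are disjoint and all have size $q=p'^d$. Indeed, if $\theta_vy_i=y_j$, then $\theta_vy$ and $y$ differ on a set of density less than $p^{-d}$, so they are equal. The flipped sets then coincide, which forces $i=j$ and $v\in p'\mathbb Z^d$.

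*The approximating field.* Put $a_n=2^{-n^d}/(mq)$. Take a uniformly shifted grid of cells of side $n^2$. Given $\gamma$, independently give the cell with corner $z$ the colour $i$ with probability $\gamma_i(a_n^{1/d}z)$, and fill it with an independent uniform translate of $y_i$.

The resulting law $\nu_n$ is stationary. It converges to the average of the orbit measures, so it eventually lies in $\mathcal V$.

For $n\ge p'$, the configurations $y_i$ contain exactly $mq$ distinct $n$-cube patterns. Each has $\nu_n$-probability $(1+o(1))/(mq)$. Fix one such pattern $b$, coming from $y_i$. Its frequency is $1/q+O(1/n)$ in cells of colour $i$, and $O(1/n)$ in other cells. The conditional law of large numbers gives
$$
2^{-n^d}\sum_{g:\ b\text{ occurs at }g}\delta_{a_n^{1/d}g}\ \Rightarrow\ m\gamma_i(u)\,du. \tag{11}
$$

Now let $z$ be an $n$-cube pattern of fair bits, and put
$$
\chi(z)=(2n)^d2^{-n^d}+\sum_{0<|v|<n}\mathbb P(z\text{ occurs at }v\mid z\text{ occurs at }0).
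$$
For every $v\ne0$, the fair-bit patterns at $0$ and $v$ agree with probability $2^{-n^d}$. So the average of $\chi$ over $z$ is at most $2(2n)^d2^{-n^d}$.

Condition on the first field, and let $\mathcal I$ be the set of occurrences of $b$ in a bounded rescaled window. By the Chen–Stein theorem for locally dependent indicators [AGG], the occurrences of $z$ in $\mathcal I$ are within $O(|\mathcal I|2^{-n^d}\chi(z))$, in total variation, of independent Poisson variables of mean $2^{-n^d}$.

Together with (11), this gives $\mathcal D_n(\nu_n,\Lambda)\to0$. Hence the sets (10) are dense.

### Exceptional scales are necessary

The construction is modelled on Grillenberger's [Gr]. Let $|\mathcal A|=8$, $H_1=\{e\}$ and $\mathcal W_1=\mathcal A$.

Suppose $H_i$ acts freely on $\mathcal W_i\subset\mathcal A^{H_i}$ with $m_i$ orbits. Put $H_{i+1}=H_i\times\mathbb Z/m_i$, so that $|H_{i+1}|=|\mathcal W_i|$. Let $\mathcal W_{i+1}$ consist of those $y\in\mathcal A^{H_{i+1}}$ for which
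$$
g\mapsto(\theta_gy)_{H_i}\quad\text{is a bijection from }H_{i+1}\text{ onto }\mathcal W_i .
$$
Then $H_{i+1}$ acts freely on $\mathcal W_{i+1}$, and
$$
|\mathcal W_{i+1}|=m_i!\,|H_i|^{m_i}\ge(|\mathcal W_i|/e)^{m_i}.
$$
In particular $m_i\ge8$ for all $i$, and
$$
\frac{\log|\mathcal W_{i+1}|}{|H_{i+1}|}\ge\frac{\log|\mathcal W_i|-1}{|H_i|}.
$$

The uniform measures on the $\mathcal W_i$ are consistent. They define a free stationary process on $G=\bigcup_iH_i$, with entropy at least $\log8-8/7>0$.

Every cylinder $C$ over $H_i$ of positive measure satisfies
$$
N^C(H_{i+1})=1=\mu(C)|H_{i+1}|\quad\text{almost surely}.
$$
Ergodic averages of cylinders are therefore constant, so the process is ergodic. A mixed Poisson variable equals $1$ with probability at most $1/e$. Hence $\operatorname{cox}_1(C)\ge1-1/e$.

Enumerate $G$ so that each $H_i$ is an initial segment and each of its cosets is listed consecutively. This is a Følner enumeration. For $s_i=\log|\mathcal W_i|$, the event $B^{s_i}(x)$ agrees up to a null set with the cylinder of $x$ over $H_i$. This proves part 2. ∎

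## References

[ABF] M. Aizenman, D. Barsky, R. Fernández, The phase transition in a general class of Ising-type models is sharp, *J. Stat. Phys.* 47 (1987).

[ACRV] M. Abadi, J.-R. Chazottes, F. Redig, E. Verbitskiy, Exponential distribution for the occurrence of rare patterns in Gibbsian random fields, *Comm. Math. Phys.* 246 (2004).

[ADS] M. Aizenman, H. Duminil-Copin, V. Sidoravicius, Random currents and continuity of Ising model's spontaneous magnetization, *Comm. Math. Phys.* 334 (2015).

[AGG] R. Arratia, L. Goldstein, L. Gordon, Two moments suffice for Poisson approximations: the Chen–Stein method, *Ann. Probab.* 17 (1989).

[AS] M. Abadi, B. Saussol, Hitting and returning into rare events for all alpha-mixing processes, arXiv:1003.4856.

[BD] D. Blackwell, L. Dubins, Merging of opinions with increasing information, *Ann. Math. Statist.* 33 (1962).

[CR] J.-R. Chazottes, F. Redig, Occurrence, repetition and matching of patterns in the low-temperature Ising model, arXiv:math-ph/0312008.

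[DGR] H. Duminil-Copin, S. Goswami, A. Raoufi, Exponential decay of truncated correlations for the Ising model in any dimension for all but the critical temperature, *Comm. Math. Phys.* 374 (2020).

[DL] T. Downarowicz, Y. Lacroix, The law of series, *Ergodic Theory Dynam. Systems* 31 (2011); arXiv:0810.4504.

[FSS] J. Fröhlich, B. Simon, T. Spencer, Infrared bounds, phase transitions and continuous symmetry breaking, *Comm. Math. Phys.* 50 (1976).

[Gr] C. Grillenberger, Constructions of strictly ergodic systems I, *Z. Wahrsch. Verw. Gebiete* 25 (1973).

[Ho] M. Hochman, Return times, recurrence densities and entropy for actions of some discrete amenable groups, arXiv:math/0601437.

[Ka] O. Kallenberg, *Random Measures, Theory and Applications*, Springer, 2017.

[Ki] J. C. Kieffer, A generalized Shannon–McMillan theorem for the action of an amenable group on a probability space, *Ann. Probab.* 3 (1975).

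[KL] M. Kupsa, Y. Lacroix, Asymptotics for hitting times, *Ann. Probab.* 33 (2005).

[MW] B. McCoy, T. T. Wu, *The Two-Dimensional Ising Model*, Harvard University Press, 1973.

[Ne] C. M. Newman, Normal fluctuations and the FKG inequalities, *Comm. Math. Phys.* 74 (1980).

[OW] D. Ornstein, B. Weiss, Entropy and recurrence rates for stationary random fields, *IEEE Trans. Inform. Theory* 48 (2002).

[YOA] H. Ye, P. Orbanz, M. Austern, Poisson approximation for stochastic processes summed over amenable groups, arXiv preprint, January 2024.
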